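\documentclass[12pt,a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.9cm]{geometry}
\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{Th}{Theorem}[section]
\newtheorem{Lemma}[Th]{Lemma}
\newtheorem{Prop}[Th]{Proposition}
\theoremstyle{definition}
\newtheorem{Conj}[Th]{Conjecture}
\newtheorem{Rem}[Th]{Remark}
\newtheorem{Ex}[Th]{Example}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Pic}{\operatorname{Pic}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}

\begin{document}

\title[The sandpile torsors determine the genus]{The sandpile torsors determine the genus of every simple ribbon graph}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Alex McDonough conjectured that the genus of a ribbon graph is determined by the underlying graph and the Bernardi torsors. We prove this for simple graphs, even with the spanning trees unlabeled, and for $2$-connected graphs, and we show that it is false in general. The same statements hold for the rotor-routing torsors. A non-planar $3$-connected simple ribbon graph is determined completely, edges included, by its unlabeled torsors.
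\end{abstract}

\maketitle

\section{Introduction}

We settle the following conjecture, made by Alex McDonough at the end of \cite{McD}. All our graphs are finite, connected and loopless, with at least two vertices. We write $S(G)$ for the set of spanning trees of $G$.

\begin{Conj}\label{conj}
Let $G$ be a known graph with an unknown ribbon structure. Suppose we are given the Bernardi torsor $b_v$ for every vertex $v$, with the spanning trees listed as sets of edges. Then the genus of the ribbon graph can be determined.
\end{Conj}

For simple graphs more is true: we do not have to be told which spanning tree is which. Below, $b_v(D,T)$ is the tree obtained by letting the degree-zero divisor $D$ act on $T$, and $r_v$ is the rotor-routing torsor. Objects attached to a second ribbon structure $\rho'$ carry a prime.

\begin{Th}\label{main}
Let $\rho$ and $\rho'$ be ribbon structures on a simple graph $G$. Suppose that some bijection $\varphi:S(G)\to S(G)$ satisfies
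\begin{equation}\label{iso}
\varphi(b_v(D,T))=b'_v(D,\varphi(T))\qquad\text{for all $v$, $D$ and $T$.}
\end{equation}
Then $\rho$ and $\rho'$ have the same genus. The same holds with $r_v$ in place of $b_v$.
\end{Th}

When parallel edges are allowed, the answer depends on where they are.

\begin{Th}\label{multi}
\textup{(1)} Suppose that no vertex of $G$ is incident to two pairs of parallel edges lying in different blocks, as is the case when $G$ is $2$-connected. Then Conjecture~\ref{conj} holds for $G$, and so does its analogue for $r_v$.

\textup{(2)} There is a graph with three vertices and eight edges carrying two ribbon structures, of genus $2$ and $3$, such that $b_v=b'_v$ and $r_v=r'_v$ for every vertex $v$. In particular, Conjecture~\ref{conj} is false in general.
\end{Th}

In the $3$-connected case we do not even have to be told the edges.

\begin{Th}\label{torelli}
Let $(G,\rho)$ be a $3$-connected simple ribbon graph, and let $(G',\rho')$ be any ribbon graph with the same vertex set. Suppose that some bijection $\varphi:S(G)\to S(G')$ satisfies \eqref{iso}, or its analogue for $r_v$. Then $G'=G$, and either $\rho'=\rho$ or both ribbon structures are planar.
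\end{Th}

Let us explain where the problem comes from. The Picard group $\Pic^0(G)$ is a finite abelian group with as many elements as $G$ has spanning trees. A \emph{torsor} structure on $S(G)$ is a simply transitive action of this group. A ribbon structure is a cyclic ordering of the edges at each vertex, and it amounts to a cellular embedding of $G$ in a closed oriented surface. Once a ribbon structure and a basepoint $v$ are chosen, there are two natural torsors: $r_v$, due to Holroyd \textit{et al.} \cite{H}, and $b_v$, which Matthew Baker and Yao Wang \cite{BW} built from a bijection of Olivier Bernardi \cite{Be}.

Melody Chan, Thomas Church, and Joshua Grochow \cite{CCG} showed that $r_v$ does not depend on $v$ exactly when the surface is a sphere, and \cite{BW} contains the same result for $b_v$. So the torsors detect whether the genus is zero, and Chan asked whether they detect the genus itself (see \cite{McD}). McDonough \cite[Theorems 3 and 4]{McD} showed that they do not if they are known only up to isomorphism. His examples have parallel edges. Theorems~\ref{main} and~\ref{torelli} give a positive answer for simple graphs when the graph is known, and for $3$-connected simple graphs when only the vertices are known.

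McDonough also stated the rotor-routing analogue of Conjecture~\ref{conj} as \cite[Theorem 5]{McD}, for arbitrary loopless graphs. Theorem~\ref{multi}(2) shows that this statement needs a restriction on parallel edges, and Theorem~\ref{multi}(1) supplies one. Apart from that correction, the rotor-routing half of Theorem~\ref{multi}(1) should be credited to him.

Our starting point is Changxin Ding's proof \cite{Di} that $b_v\neq r_v$ for some $v$ when a simple ribbon graph is non-planar. Ding takes a non-planar subgraph made of three paths, and reroutes one path at a time until the angle between two of them is minimal. He then computes in the Picard groups of the pieces of a wedge sum. Related minimal choices appear in \cite{CCG} and in the independent proof of the same theorem by Farbod Shokrieh and Cameron Wright \cite{SW}. We shrink such an angle in order to compare two ribbon structures, rather than two torsors. The labels of the trees are removed by a separate argument based on Minkowski's determinant inequality.

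Section~\ref{background} fixes notation. In Section~\ref{lemmas} we prove three lemmas, which lead from the torsors to the intersection form of the surface. The theorems are proved in Section~\ref{proofs}.

\section{Background}\label{background}

Let $G=(V,E)$ be a graph. Each edge gives two \emph{darts} $h$ and $\bar h$, its two orientations. A dart \emph{at} $x$ is a dart with tail $x$. If $h$ goes from $v$ to $w$, we put $\partial h=(w)-(v)$. The group of \emph{chains} $C_1\cong\Z^E$ is generated by the darts, subject to $\bar h=-h$. It carries the inner product in which the edges are orthonormal.

The \emph{flows} are the elements of $\Lambda=\ker\partial$. They are generated by the \emph{cycles}, which for us are directed and repeat no vertex or edge. The \emph{cuts} are the chains orthogonal to $\Lambda$, and they form a group $\Lambda^*$. Equivalently, a chain $a$ is a cut if there is $\psi:V\to\Z$ with $\ip ah=\psi(w)-\psi(v)$ for each dart $h$ from $v$ to $w$. For example, the sum of all darts with tail in a given set of vertices is a cut.

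The \emph{principal divisors} are the elements of $\partial\Lambda^*$, and two divisors are \emph{equivalent} if their difference is principal. The \emph{Picard group} is
\[
\Pic^0(G)=\partial C_1/\partial\Lambda^*\cong C_1/(\Lambda\oplus\Lambda^*).
\]
We write $[a]$ for the class of a chain or of a divisor $a$. Every cycle lies in one block, so $C_1$, $\Lambda$ and $\Lambda^*$ are direct sums over the blocks $B$ of $G$. This gives the wedge sum decomposition used in \cite[Section 4]{Di}:
\begin{equation}\label{blocks}
\Pic^0(G)=\bigoplus_B\Pic^0(B).
\end{equation}

The following is a form of \cite[Lemma 5.3]{BW}.

\begin{Lemma}\label{conformal}
Let $a$ be a chain with coefficients in $\{0,\pm1\}$, and let $z$ be a flow such that $a-z$ is a cut. Then $z$ agrees with $a$ on every edge where $z$ is non-zero.
\end{Lemma}
\begin{proof}
We have $0=\ip z{a-z}=\sum_e z_e(a_e-z_e)$. No term is positive, because $z_e\in\Z$ and $|a_e|\le1$. So every term is zero.
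\end{proof}

A \emph{ribbon structure} is a permutation $\rho$ of the darts that permutes the darts at each vertex cyclically. The \emph{faces} are the orbits of $h\mapsto\rho(\bar h)$. Gluing a disk to each face gives a closed oriented surface $\Sigma$, whose genus is the \emph{genus} of $\rho$. We call $\rho$ \emph{planar} if its genus is $0$. For distinct darts $q,p$ at one vertex, $(q,p)_\rho$ is the set of darts that come strictly after $q$ and strictly before $p$.

Let $x$ be a vertex of a cycle $C$. Let $q$ be the dart of $C$ leaving $x$, and let $p$ be the reverse of the dart of $C$ entering $x$. We call $(q,p)_\rho$ the \emph{left angle} of $C$ at $x$. Let $\lambda(C)\in C_1$ be the sum of the darts in all the left angles of $C$.

Let $\Omega$ be the intersection form of $\Sigma$, pulled back to $\Lambda=H_1(G;\Z)$. It is bilinear and alternating. If we push $C$ slightly to its left, the resulting curve crosses exactly the darts in the left angles, all in the same direction. So, with a suitable sign convention,
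\begin{equation}\label{form}
\Omega(C,z)=\ip{\lambda(C)}z\qquad\text{for every cycle $C$ and every flow $z$.}
\end{equation}
The map $H_1(G;\Z)\to H_1(\Sigma;\Z)$ is onto, and the intersection form of $\Sigma$ is unimodular. Hence the rank of $\Omega$ is twice the genus, both over $\mathbb Q$ and modulo $2$. The mirror structure $\rho^{-1}$ has the form $-\Omega$.

Since $\Lambda$ is a direct summand of $C_1$, for every flow $z$ there is a chain $a$ with $\ip a{\cdot}=\Omega(z,\cdot)$ on $\Lambda$. This chain is unique up to a cut. Putting $\omega(z)=[a]$, we obtain a homomorphism
\[
\omega:\Lambda\to\Pic^0(G),\qquad\text{with }\omega(C)=[\lambda(C)]\text{ for every cycle $C$.}
\]

For the \emph{rotor-routing torsor}, let $T_v$ be the set of darts of a spanning tree $T$ that point towards $v$. There is one of them, called the rotor, at each vertex other than $v$. Put a chip at $x$. As long as the chip is not at $v$, replace the rotor $t$ at its position by $\rho(t)$ and move the chip along $\rho(t)$. The process stops, and the final rotors form $T'_v$ for a spanning tree $T'$. The rule $r_v((x)-(v),T)=T'$ extends to a simply transitive action of $\Pic^0(G)$ \cite{H}.

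For the \emph{Bernardi torsor}, the \emph{tour} of $T$ passes from a dart $h$ to $\rho(\bar h)$ if the edge of $h$ is in $T$, and to $\rho(h)$ otherwise. It runs cyclically through all the darts \cite{Be}. Start the tour at a dart $h$ at $v$. For each edge outside $T$, put a chip on the tail of whichever of its two darts is met first, and call the resulting divisor $\beta_h(T)$. The rule $[\beta_h(b_v(D,T))]=[\beta_h(T)+D]$ defines a simply transitive action $b_v$, which depends on $v$ but not on $h$ \cite[Theorem 4.1]{BW}.

A \emph{coordinate} for a torsor $\alpha$ is a map $\kappa:S(G)\to\Pic^0(G)$ with $\kappa(\alpha(D,T))=\kappa(T)+[D]$. Coordinates exist, are bijective, and are unique up to an additive constant. Thus $[\beta_h(T)]$, less a fixed class, is a coordinate for $b_v$.

We end this section with the configuration behind Lemma~\ref{angle}, called type~I in \cite{Di}. Let $G$ consist of a cycle $C$ and a path $R$ between two distinct vertices of $C$, which leaves $C$ on the left and returns on the right. Then $\lambda(C)$ is the first dart of $R$. So $\Omega(C,D)=1$ for the cycle $D$ made of $R$ and an arc of $C$. Also $\omega(C)\ne0$, since otherwise Lemma~\ref{conformal} would make this single dart a cut.

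\section{Technical Lemmas: from the torsors to the intersection form}\label{lemmas}

The first lemma says that a change of basepoint is governed by $\omega$, with opposite signs for the two torsors. Its proof refines the comparison of tours in \cite{BW} and the reversal of unicycles in \cite{CCG,To}.

For a dart $h$ from $v$ to $w$, let $C_T(h)$ be the sum of $h$ and the path in $T$ from $w$ to $v$. This is $0$ if $h$ lies in $T$, and a cycle otherwise. Put $\varepsilon=1$ for the Bernardi torsors and $\varepsilon=-1$ for the rotor-routing torsors.

\begin{Lemma}\label{basepoint}
Fix one of the two kinds of torsor, and choose a coordinate $\kappa_v$ for each basepoint $v$. There is a homomorphism $g:C_1\to\Pic^0(G)$ such that, for every dart $h$ from $v$ to $w$ and every spanning tree $T$,
\begin{equation}\label{change}
\kappa_w(T)-\kappa_v(T)=g(h)+\varepsilon\,\omega(C_T(h)).
\end{equation}
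Moreover, $g(z)=-\varepsilon\,\omega(z)$ for every flow $z$.
\end{Lemma}

\begin{proof}
Fix $h$. We first show that \eqref{change} holds for some constant $g(h)$. For this we may use whichever coordinates we like. Write $C=C_T(h)$.

\smallskip
\noindent Case 1: the Bernardi torsors. We use $\beta_h$ and $\beta_{\bar h}$. Let $I$ be the part of the tour of $T$ that begins with $h$ and ends just before $\bar h$. Move the start of the tour from $h$ to $\bar h$. The chip of an edge outside $T$ moves exactly when one of its darts $t$ is in $I$ and the other is not, and then it moves along $t$. Hence
\[
\beta_{\bar h}(T)-\beta_h(T)=\partial a,
\]
where $a$ is the sum of the darts of $I$ that are not in $T$.

Suppose that $h$ lies in $T$, and let $U$ be the vertex set of the component of $T-h$ containing $w$. Then $I$ consists of $h$ and all darts with tail in $U$ except $\bar h$. The tree darts of $I$ other than $h$ cancel in pairs. So $a$ is $h$ plus a cut.

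Suppose that $h$ does not lie in $T$. After $h$, the tour follows $C$ backwards from $v$ to $w$. At each vertex of $C$ it sweeps the left angle, and it goes around every subtree hanging from a tree dart in that angle. Let $U$ be the set of vertices of these subtrees. Then $I$ consists of $h$, the reverses of the tree darts of $C$, the darts in the left angles, and the darts with tail in $U$. The tree darts of the last two kinds cancel in pairs. So $a$ is $h+\lambda(C)$ plus a cut.

In both situations $[a]=[h]+\omega(C)$, as required.

\smallskip
\noindent Case 2: the rotor-routing torsors. The darts at a vertex sum to a cut. So there is a function $s$ from darts to $\Pic^0(G)$ with
\begin{equation}\label{sweep}
s(\rho(t))=s(t)+[\rho(t)]\qquad\text{for every dart $t$.}
\end{equation}
In one step of the rotor-routing process, the class of the chip and the sum of $s$ over the rotors change by the same amount. Therefore
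\begin{equation}\label{rotorcoord}
\kappa_v(T)=-\sum_{t\in T_v}s(t)
\end{equation}
is a coordinate for $r_v$, and likewise for $w$.

If $h$ lies in $T$, the sets $T_v\cup\{h\}$ and $T_w\cup\{\bar h\}$ are equal. Otherwise the second is obtained from the first by reversing $C$. At a vertex of $C$ with left angle $(q,p)_\rho$, the reversal replaces $q$ by $p$. By \eqref{sweep}, $s(p)-s(q)$ is the class of $p$ plus the darts of the angle. The darts $p$ add up to the flow $-C$, whose class is $0$. So in both situations
\[
\bigl(s(\bar h)-\kappa_w(T)\bigr)-\bigl(s(h)-\kappa_v(T)\bigr)=\omega(C),
\]
as required.

\smallskip
Now return to the given coordinates. Applying \eqref{change} to a tree that contains $h$ gives $g(\bar h)=-g(h)$, so $g$ extends to $C_1$. Finally, add \eqref{change} over the darts of a cycle $Z$. The left sides cancel. The flows $C_T(h)$ add up to $Z$, since the difference is a flow supported on $T$. Thus $g(Z)+\varepsilon\omega(Z)=0$.
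\end{proof}

If the trees are labeled, we can read off $g(h)$ from \eqref{change} by choosing a tree that contains $h$. The next lemma recovers $g$ without the labels. The argument is modeled on the uniqueness proof in Minkowski's problem for convex bodies.

Let $\Gamma$ be a finite abelian group and $g:C_1\to\Gamma$ a homomorphism. Fix a vertex $o$. A \emph{potential} is a map $P:V\to\Gamma$ with $P(o)=0$. Let $G_P$ be the spanning subgraph consisting of the edges whose darts $h$, from $v$ to $w$, satisfy $P(w)-P(v)=g(h)$. Every spanning tree $T$ of $G$ lies in $G_P$ for exactly one potential, which we call $P_T$.

\begin{Lemma}\label{minkowski}
Let $G$ be simple, and let $g,g':C_1\to\Gamma$ be homomorphisms. If $(P_T)_{T\in S(G)}$ and $(P'_T)_{T\in S(G)}$ are equal as multisets, then $g=g'$.
\end{Lemma}

\begin{proof}
Put $m=|V|-1$. Let $L_P$ and $L'_P$ be the Laplacian matrices of $G_P$ and $G'_P$ with the row and column of $o$ deleted. They are positive semidefinite $m\times m$ matrices. By the Matrix-Tree Theorem, $\det L_P$ is the number of trees $T$ with $P_T=P$. So
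\[
\det L_P=\det L'_P\quad\text{for every $P$,}\qquad\text{and}\qquad\sum_P\det L_P=|S(G)|.
\]

By the same theorem, $\det(L_P+L'_P)$ counts the spanning trees of $G$ with edges colored red and blue, such that the red edges are in $G_P$ and the blue edges are in $G'_P$. A colored tree prescribes the increment of $P$ along each of its edges, so it is counted for exactly one $P$. Hence
\begin{equation}\label{colored}
\sum_P\det(L_P+L'_P)=2^m|S(G)|=\sum_P2^m\det L_P.
\end{equation}

Minkowski's determinant inequality \cite[Section 7.8]{HJ} states that positive definite $m\times m$ matrices satisfy
\[
\det(A+B)^{1/m}\ge(\det A)^{1/m}+(\det B)^{1/m},
\]
with equality only if $A$ and $B$ are proportional. It gives $\det(L_P+L'_P)\ge2^m\det L_P$ when $\det L_P>0$, and this bound is trivial when $\det L_P=0$. By \eqref{colored}, equality holds for every $P$.

Take $P=P_T$. Then $L_P$ and $L'_P$ are positive definite, proportional, and of equal determinant, so they are equal. As $G$ is simple, $G_P=G'_P$. Therefore $T\subseteq G'_P$, that is, $g'=g$ on the darts of $T$. Every edge lies in some spanning tree, so $g'=g$.
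\end{proof}

The map $\omega$ takes values in a finite group, so it might be expected to lose information about $\Omega$. For simple graphs it loses none. This is where we shrink an angle, as in \cite[Section 3]{Di}.

\begin{Lemma}\label{angle}
Let $\rho$ and $\rho'$ be ribbon structures on a simple graph $G$. If $\omega=\omega'$, then $\Omega=\Omega'$.
\end{Lemma}

\begin{proof}
Put $W=\Omega-\Omega'$. For a cycle $C$, the chain $a_C=\lambda(C)-\lambda'(C)$ has class $0$, so it is the sum of a flow $z_C$ and a cut. By \eqref{form},
\[
W(C,z)=\ip{z_C}z\qquad\text{for every flow $z$.}
\]
Call $C$ \emph{bad} if $W(C,\cdot)\ne0$, or equivalently if $z_C\ne0$. Assume that $W\ne0$, so that bad cycles exist. Let $k\ge3$ be the least length of a bad cycle, and call the bad cycles of length $k$ \emph{shortest}.

A shortest cycle $C$ has no chord, for a chord would express it as a sum of two shorter cycles. So $a_C$ is supported on the edges with exactly one end on $C$, and its coefficients are in $\{0,\pm1\}$. Lemma~\ref{conformal} now gives the following.
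\begin{itemize}
\item[$(*)$] The flow $z_C$ has coefficients in $\{0,\pm1\}$ and is supported on edges with exactly one end on $C$. If $t$ is a dart at a vertex of $C$ and $\ip{z_C}t=1$, then $t$ lies in the left angle of $C$ for $\rho$.
\end{itemize}

Consider the pairs $(C,x)$ in which $C$ is a shortest cycle, $x$ is a vertex of $C$, and $z_C$ is non-zero on some edge at $x$. Such pairs exist by $(*)$. Choose one for which the left angle $(q,p)_\rho$ of $C$ at $x$ has as few darts as possible. We will find a pair with a smaller angle.

Since $z_C$ is a flow, there is a dart $t$ from $x$ to a vertex $u$ with $\ip{z_C}t=1$. By $(*)$, $u$ is not on $C$ and $t\in(q,p)_\rho$. The flow has to leave $u$ again, so there is a dart $t^+$ from $u$ to a vertex $y$ of $C$ with $\ip{z_C}{t^+}=1$. We have $y\ne x$ because $G$ is simple.

Let $R$ be the path $t+t^+$. Let $A_1$ be the arc of $C$ from $x$ to $y$, and let $A_2$ be the arc from $y$ to $x$. Then
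\[
D_1=A_1-R\qquad\text{and}\qquad D_2=A_2+R
\]
are cycles with $D_1+D_2=C$. As $W$ is alternating and $z_C$ vanishes on $C$,
\[
W(D_1,D_2)=W(C,D_2)=\ip{z_C}R=2.
\]
So $D_1$ and $D_2$ are both bad. This gives $|A_i|+2\ge k=|A_1|+|A_2|$ for $i=1,2$, so both arcs have length at most $2$. Since $k\ge3$, we can write $\{i,j\}=\{1,2\}$ with $|A_j|=2$. Then $D_i$ has length $k$, so it is a shortest cycle.

By $(*)$ applied to $D_i$, the flow $z_{D_i}$ vanishes on $R$. Hence
\[
\ip{z_{D_i}}{A_j}=W(D_i,D_j)=\pm2.
\]
The coefficients of $z_{D_i}$ are in $\{0,\pm1\}$, so $z_{D_i}$ is non-zero on both edges of $A_j$. One of these edges is at $x$. Thus $(D_i,x)$ is one of our pairs. Its left angle is $(q,t)_\rho$ if $i=1$, and $(t,p)_\rho$ if $i=2$. Both are proper subsets of $(q,p)_\rho$, which contradicts our choice.
\end{proof}

\section{Proof of the main results}\label{proofs}

We treat simple graphs first, then graphs with parallel edges, and finally $3$-connected graphs. The next proposition implies Theorem~\ref{main}, because the genus is half the rank of $\Omega$. It allows the two families of torsors to be of different kinds.

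\begin{Prop}\label{simple}
Let $\rho$ and $\rho'$ be ribbon structures on a simple graph $G$. Let $(\alpha_v)$ be the Bernardi or the rotor-routing torsors of $\rho$, with sign $\varepsilon$. Let $(\alpha'_v)$ be the Bernardi or the rotor-routing torsors of $\rho'$, with sign $\varepsilon'$. If some bijection $\varphi$ of $S(G)$ satisfies $\varphi(\alpha_v(D,T))=\alpha'_v(D,\varphi(T))$ for all $v,D,T$, then $\varepsilon\Omega=\varepsilon'\Omega'$.
\end{Prop}

\begin{proof}
Choose a coordinate $\kappa'_v$ for each $\alpha'_v$. Then $\kappa_v=\kappa'_v\circ\varphi$ is a coordinate for $\alpha_v$. Let $g$ and $g'$ be given by Lemma~\ref{basepoint}. Applying \eqref{change} to the darts of $T$, we find
\[
P_T(v)=\kappa_v(T)-\kappa_o(T)=\kappa'_v(\varphi(T))-\kappa'_o(\varphi(T))=P'_{\varphi(T)}(v).
\]
So $g=g'$ by Lemma~\ref{minkowski}. Restricting to flows gives $\varepsilon\omega=\varepsilon'\omega'$. If $\varepsilon=\varepsilon'$, apply Lemma~\ref{angle} to $\rho$ and $\rho'$. Otherwise apply it to $\rho$ and the mirror of $\rho'$.
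\end{proof}

\begin{Rem}
Take $\rho'=\rho$, $\alpha_v=b_v$ and $\alpha'_v=r_v$. Then $\Omega=-\Omega$, so $\rho$ is planar. Thus, on a non-planar simple ribbon graph, no relabeling of the spanning trees turns all the Bernardi torsors into the rotor-routing torsors. For $\varphi=\mathrm{id}$ this is the theorem of \cite{Di,SW}.
\end{Rem}

We now allow parallel edges and prove Theorem~\ref{multi}. We need one more lemma. Its rotor-routing case is essentially McDonough's method of recovering cyclic orders \cite{McD}.

\begin{Lemma}\label{blocklemma}
Suppose that $b_v=b'_v$ for all $v$, or that $r_v=r'_v$ for all $v$. Then $\rho$ and $\rho'$ induce the same ribbon structure on every block of $G$.
\end{Lemma}

\begin{proof}
Let $B$ be a block and $v$ a vertex of $B$. We claim that the $B$-component of $\kappa_v(T)$ in \eqref{blocks} is a coordinate, evaluated at $T\cap B$, for the corresponding torsor of the ribbon graph $B$.

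For $b_v$, start the tour at a dart of $B$. The tour of $T$ meets the darts of $B$ in the same order as the tour of $T\cap B$ does. The chips coming from any other block form a divisor of fixed degree on that block, so moving them does not affect the $B$-component.

For $r_v$, use \eqref{rotorcoord}. The $B$-component of $s$ is constant on the darts at any vertex outside $B$. On the darts of $B$ it satisfies \eqref{sweep} for the ribbon graph $B$. The rotors of $T_v$ at the vertices of $B$ other than $v$ form $(T\cap B)_v$. This proves the claim.

So the torsors of $G$ determine those of $B$, and we may assume that $G$ has no cut vertex. Let $x\ne v$ be vertices, and let $T^0$ be a spanning tree of $G-x$. For a dart $t$ at $x$, let $T^t$ be $T^0$ together with the edge of $t$.

\smallskip
\noindent Case 1: the rotor-routing torsors. By \eqref{sweep} and \eqref{rotorcoord}, we have $r_v(\partial t,T^t)=T^{\rho^{-1}(t)}$. So $r_v$ determines $\rho$ at $x$.

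\smallskip
\noindent Case 2: the Bernardi torsors. Run the tour around $T^0$ from a dart $h$ at $v$, treating the edges to $x$ as non-tree edges. Number the darts $t_1,\dots,t_d$ at $x$ in the order in which this tour meets their reverses, and let $y_i$ be the head of $t_i$. The tour of $T^{t_i}$ is obtained by inserting a detour around $x$ after $\bar t_i$. Hence
\[
\beta_h(T^{t_i})=D_0+\sum_{j<i}(y_j)+(d-i)(x),
\]
where $D_0$ does not depend on $i$. Since $\sum_j\partial t_j$ is principal, it follows that $b_v(\partial t_i,T^{t_i})=T^{t_{i+1}}$, with indices modulo $d$. So, for every $x$ and $T^0$, the torsors determine the cyclic order in which the tour around $T^0$ meets the darts into $x$.

Now let $p_1,p_2,p_3$ be distinct darts at a vertex $y$. Let $x$ be the median of their heads in a spanning tree of $G-y$. This gives three internally disjoint paths from $y$ to $x$ that begin with $p_1,p_2,p_3$. Deleting $x$ from their union leaves a tree, which we extend to a spanning tree $T^0$ of $G-x$. The tour around $T^0$ meets the last darts of the three paths in the cyclic order that $p_1,p_2,p_3$ have at $y$. So the torsors determine the cyclic order of every triple of darts at $y$, and hence $\rho$.
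\end{proof}

\begin{Prop}\label{labeled}
Let $G$ be as in Theorem~\ref{multi}\textup{(1)}. If $b_v=b'_v$ for all $v$, or $r_v=r'_v$ for all $v$, then $\Omega=\Omega'$.
\end{Prop}

\begin{proof}
Use the same coordinates for both ribbon structures. Applying \eqref{change} to a tree containing $h$ gives $g(h)=g'(h)$ for every dart $h$, so $\omega=\omega'$.

Let $C$ and $D$ be cycles. If they lie in one block, then $\Omega(C,D)=\Omega'(C,D)$ by Lemma~\ref{blocklemma} and \eqref{form}. If they have no common vertex, both numbers are $0$. In the remaining case they lie in different blocks, which meet at a single vertex $c$. The forms are alternating, so by the hypothesis on $G$ we may assume that the block $B$ containing $D$ has no parallel edges at $c$.

Let $a$ be the restriction of $\lambda(C)-\lambda'(C)$ to $B$. It is supported on the edges of $B$ at $c$, and its coefficients are in $\{0,\pm1\}$. Since $\omega(C)=\omega'(C)$, the decomposition \eqref{blocks} shows that $a$ is the sum of a flow and a cut of $B$. By Lemma~\ref{conformal}, the flow is supported on the edges of $B$ at $c$. These edges form a tree, so the flow is $0$. Therefore $\Omega(C,D)-\Omega'(C,D)=\ip aD=0$.
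\end{proof}

Proposition~\ref{labeled} proves Theorem~\ref{multi}(1), and the following example proves Theorem~\ref{multi}(2). We check it directly from the definitions.

\begin{Ex}\label{counter}
Let $G$ have vertices $u,c,w$, four edges $e_i$ joining $u$ to $c$, and four edges $f_j$ joining $c$ to $w$, where $i,j\in\Z/4$. Let $\theta$ be the cyclic permutation $(0\;1\;3\;2)$. For $n\in\Z/4$, define a ribbon structure $\rho_n$ as follows. At $u$, the edge after $e_i$ is $e_{\theta(i)}$. At $w$, the edge after $f_j$ is $f_{\theta(j)}$. At $c$, the cyclic order is
\[
(e_0,f_n,e_1,f_{n+1},e_2,f_{n+2},e_3,f_{n+3}).
\]

A face that enters $c$ along $e_i$ continues along $f_{i+n}$, $f_{\theta(i+n)}$ and $e_{\theta(i+n)-n+1}$. It then enters $c$ along $e_{\pi_n(i)}$, where
\[
\pi_n(i)=\theta\bigl(\theta(i+n)-n+1\bigr).
\]
So the faces correspond to the cycles of $\pi_n$. We find $\pi_0=(0)(1)(2\;3)$ and $\pi_2=(0\;2\;1\;3)$. By Euler's formula, $\rho_0$ has genus $2$ and $\rho_2$ has genus $3$.

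Write $(i,j)$ for the spanning tree $\{e_i,f_j\}$. Routing one chip to the basepoint sends $(i,j)$ to the tree shown in the table. No entry involves $n$, so the rotor-routing torsors do not depend on $n$.
\begin{center}
\begin{tabular}{|c|c|c|c|}
\hline
Basepoint & Chip at $u$ & Chip at $c$ & Chip at $w$\\ \hline
$u$ & $(i,j)$ & $(i+1,\theta(j))$ & $(i+1,\theta^2(j))$\\ \hline
$c$ & $(\theta(i),j)$ & $(i,j)$ & $(i,\theta(j))$\\ \hline
$w$ & $(\theta^2(i),j+1)$ & $(\theta(i),j+1)$ & $(i,j)$\\ \hline
\end{tabular}
\end{center}

For the Bernardi torsors, put $X=[(c)-(u)]$ and $Y=[(c)-(w)]$, so that $4X=4Y=0$. Suppose that the tour of $(i,j)$ first meets the $e$-edges at $c$, beginning with $e_l$. Then these edges put $(i-l)\bmod 4$ chips on $c$ and the rest on $u$. So they contribute $(i-l)X$, up to a constant. The same applies to the $f$-edges. Start the tour with $e_0$ at $u$, with $e_0$ at $c$, or with $f_0$ at $w$. Up to constants, the class of the resulting divisor is respectively
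\[
\xi(i)+(j-i-n)Y,\qquad iX+(j-n)Y,\qquad (i-j+n-1)X+\zeta(j),
\]
where the functions $\xi$ and $\zeta$ depend only on $\theta$. Changing $n$ changes each expression by a constant. So the Bernardi torsors do not depend on $n$ either.
\end{Ex}

Theorem~\ref{torelli} requires two further lemmas. The first recovers the edges from the principal divisors. See \cite{Ma} for earlier work on graphs with the same lattice of principal divisors.

\begin{Lemma}\label{lattice}
Let $G$ be $3$-connected and simple. If a graph $G'$ on the same vertex set has the same principal divisors, then $G'=G$.
\end{Lemma}

\begin{proof}
By the Riemann--Roch theory of Baker and Norine \cite{BN}, the largest degree of a divisor that is not equivalent to an effective one is $|E|-|V|$. So $G$ and $G'$ have the same number of edges.

Say that an effective divisor \emph{moves} if it is equivalent to a different effective divisor. This means the same for $G$ and $G'$. Let $d_x$ be the degree of $x$ in $G$, and let $U$ be a set of one or two vertices. We claim:
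\begin{itemize}
\item[$(**)$] If $D$ is supported on $U$, moves, and has $D(x)<d_x$ for all $x\in U$, then $U$ is an edge of $G$ and $D(x)=d_x-1$ for both $x\in U$.
\end{itemize}
Indeed, there is a non-constant $\psi:V\to\Z$ such that $D(x)\ge\sum_y(\psi(x)-\psi(y))$ for all $x$, where $y$ runs over the neighbors of $x$ in $G$. Let $A\ne V$ be the set where $\psi$ is largest. Each $x\in A$ has at most $D(x)$ neighbors outside $A$. In particular, all neighbors of a vertex of $A\setminus U$ are in $A$. Now $G-U$ is connected, and every vertex of $U$ has a neighbor in it. So $A\setminus U\neq\emptyset$ would force $A=V$, and we conclude that $A\subseteq U$. Since $D(x)<d_x$, each $x\in A$ has a neighbor in $A$. This gives $(**)$.

Let $K$ be a component of $G'-U$. Let $D_K$ be the divisor on $U$ whose value at $x$ is the number of edges of $G'$ from $x$ to $K$. It moves, since we can send one chip along each of these edges.

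For $U=\{x\}$, claim $(**)$ shows that $x$ has degree at least $d_x$ in $G'$. The numbers of edges agree, so the degree is exactly $d_x$. Next, suppose that the two vertices of $U$ are joined by $\mu\ge1$ edges of $G'$. Then $D_K(x)\le d_x-\mu$ for $x\in U$. By $(**)$, $U$ is an edge of $G$ and $\mu=1$. So $G'$ is a subgraph of $G$ with the same number of edges.
\end{proof}

A cycle is \emph{peripheral} if it has no chord and deleting its vertices leaves a connected graph. Tutte \cite{Tu} proved that in a $3$-connected simple graph, every cycle is a sum of peripheral cycles modulo $2$. We use this as in the standard proof of Whitney's theorem on the uniqueness of planar embeddings.

\begin{Lemma}\label{whitney}
Let $G$ be $3$-connected and simple. If $\Omega=\Omega'$, then $\rho=\rho'$ or both ribbon structures are planar.
\end{Lemma}

\begin{proof}
Let $C$ be a peripheral cycle. By \eqref{form}, $\lambda(C)-\lambda'(C)$ is a cut. It vanishes on the two connected graphs $C$ and $G-V(C)$. So it takes a single value $\eta(C)\in\{0,\pm1\}$ on all darts from $C$ to $G-V(C)$. Call $C$ \emph{reversed} if $\eta(C)\ne0$. Thus, if $C$ has left angle $(q,p)_\rho$ at $x$ and $t$ is any third dart at $x$, then $C$ is reversed exactly when $\rho$ and $\rho'$ give $\{p,q,t\}$ opposite cyclic orders.

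Suppose that two peripheral cycles with different edge sets share an edge. At an end of a maximal common path they use three edges altogether, so both are reversed or neither is. Let $E_1$ be the set of edges of the reversed cycles. Then every peripheral cycle lies in $E_1$ or in its complement. By Tutte's theorem, every cycle meets $E_1$ in a subgraph with even degrees, so it too lies in $E_1$ or in its complement. Any two edges are on a common cycle, so $E_1=E$ or $E_1=\emptyset$.

\smallskip
\noindent Case 1: $E_1=E$. For each peripheral cycle $C$, the chain $\lambda(C)$ is either $0$ or the sum of all darts from $C$ to $G-V(C)$. It is a cut, so $\Omega(C,\cdot)=0$. By Tutte's theorem, $\Omega$ vanishes modulo $2$. So both genera are $0$.

\smallskip
\noindent Case 2: $E_1=\emptyset$. Fix a vertex $x$ of degree $d$. Number the darts at $x$ by $\Z/d$, once in the order $\rho$ and once in the order $\rho'$, and let $\delta$ be the difference of the two numberings. If a peripheral cycle uses the edges of two darts $p,q$ at $x$, then $(q,p)_\rho=(q,p)_{\rho'}$, so $\delta(p)=\delta(q)$. Hence each level set of $\delta$ contains an even number of edges of every peripheral cycle, and therefore of every cycle. Any two edges at $x$ are on a common cycle, so $\delta$ is constant. Thus $\rho=\rho'$ at $x$.
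\end{proof}

\begin{proof}[Proof of Theorem~\ref{torelli}]
The principal divisors are exactly the degree-zero divisors that act trivially on the spanning trees. So $G$ and $G'$ have the same principal divisors, and $G'=G$ by Lemma~\ref{lattice}. Proposition~\ref{simple} gives $\Omega=\Omega'$, and Lemma~\ref{whitney} finishes the proof.
\end{proof}

\begin{Rem}
By Example~\ref{counter}, the word ``simple'' cannot be dropped from Theorem~\ref{main}. Two intermediate cases are not decided here. We do not know whether Theorem~\ref{multi}(1) survives when the trees are unlabeled. Nor do we know whether the genus of every simple ribbon graph is determined when the edges are unknown. Lemma~\ref{lattice} does not extend to all simple graphs, since the $5$-cycles with vertex sequences $(0,1,2,3,4)$ and $(0,2,4,1,3)$ have the same principal divisors.
\end{Rem}

\begin{thebibliography}{99}

\bibitem{BN} M. Baker and S. Norine, \emph{Riemann--Roch and Abel--Jacobi theory on a finite graph}, Adv. Math. 215 (2007), 766--788.

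\bibitem{BW} M. Baker and Y. Wang, \emph{The Bernardi process and torsor structures on spanning trees}, Int. Math. Res. Not. (2018), 5120--5147.

\bibitem{Be} O. Bernardi, \emph{Tutte polynomial, subgraphs, orientations and sandpile model: new connections via embeddings}, Electron. J. Combin. 15 (2008), R109.

\bibitem{CCG} M. Chan, T. Church, and J. A. Grochow, \emph{Rotor-routing and spanning trees on planar graphs}, Int. Math. Res. Not. (2015), 3225--3244.

\bibitem{Di} C. Ding, \emph{The rotor-routing torsor and the Bernardi torsor disagree for every non-planar ribbon graph}, Electron. J. Combin. 28(4) (2021), P4.1.

\bibitem{H} A. E. Holroyd, L. Levine, K. M\'esz\'aros, Y. Peres, J. Propp, and D. B. Wilson, \emph{Chip-firing and rotor-routing on directed graphs}, In and Out of Equilibrium 2, Progr. Probab. 60, Birkh\"auser, 2008, 331--364.

\bibitem{HJ} R. A. Horn and C. R. Johnson, \emph{Matrix Analysis}, 2nd ed., Cambridge University Press, 2013.

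\bibitem{Ma} M. Manjunath, \emph{The Laplacian lattice of a graph under a simplicial distance function}, arXiv:1111.7246.

\bibitem{McD} A. McDonough, \emph{Determining genus from sandpile torsor algorithms}, Discrete Math. Theor. Comput. Sci. 23:1 (2021), \#1.

\bibitem{SW} F. Shokrieh and C. Wright, \emph{Torsor structures on spanning trees}, arXiv:2103.10370.

\bibitem{To} L. T\'othm\'er\'esz, \emph{Algorithmic aspects of rotor-routing and the notion of linear equivalence}, arXiv:1507.08235.

\bibitem{Tu} W. T. Tutte, \emph{How to draw a graph}, Proc. London Math. Soc. (3) 13 (1963), 743--767.

\end{thebibliography}

\end{document}
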